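\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Be}{Beta}

\title{Thresholds for loose Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula for the minimum $d$-degree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs with $k-\ell\nmid k$. It holds for all $d\ge\ell$, for $d=k-3$, for fixed $k-\ell$ and $d\ge C\sqrt k$, and for large $k$ when $d$ and $k-\ell$ are linear in $k$. This leaves $o(k^2)$ pairs $(\ell,d)$, and we show that the formula fails for some of them. In particular, the threshold for loose Hamilton cycles is determined for all $k$ and $d$. Our result for $d=k-3$ disproves a conjecture of Lang and Sanhueza-Matamala.
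\end{abstract}

\maketitle

\section{Introduction}

Which minimum $d$-degree forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph? When $k-\ell\nmid k$, the asymptotic answer has been known only for $d\ge k-2$ and in some instances with $d=k-3$. We answer the question for almost all choices of the parameters. The main new ingredients are a sharp isoperimetric inequality for product spaces and a sharp bound for caps of a simplex.

\subsection*{Background}

A \emph{$k$-graph} is a $k$-uniform hypergraph. An \emph{$\ell$-cycle} has cyclically ordered vertices, and its edges are intervals of length $k$, each starting $k-\ell$ places after the previous one. It is \emph{Hamilton} if it spans the host graph. Let $\delta_d(G)$ be the least number of edges of $G$ through a $d$-set. The threshold $\delta_d^{\HC}(k,\ell)$ is the infimum of all $\delta$ such that every $k$-graph $G$ of large order $n$ divisible by $k-\ell$ with $\delta_d(G)\ge\delta\binom{n-d}{k-d}$ has a Hamilton $\ell$-cycle. Throughout, $1\le\ell,d<k$ and $k-\ell\nmid k$, and we write
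\[
s=k-\ell,\qquad t=k-d,\qquad q=\lceil k/s\rceil,\qquad r=k-(q-1)s,\qquad \lambda=1/(qs).
\]
Thus $0<r<s$.

K\"uhn, Mycroft and Osthus~\cite{KMO} proved that the threshold is $\lambda$ for $t=1$. Lang and Sanhueza-Matamala~\cite{LS} settled $t=2$, extending~\cite{BMSSS,BHS}, and reduced the case $d>\ell$ to a fractional tiling problem. Some cases with $t=3$ and $\ell<k/2$ were solved in~\cite{GHSW,HSW}. In all these results the threshold is either the `space barrier' $1-(1-\lambda)^t$ or the bound $1/4$ of Han and Zhao~\cite{HZ}. Bu{\ss}, H\`an and Schacht~\cite{BHS} conjectured that the space barrier is the answer for $\ell=d=1$. Lang and Sanhueza-Matamala~\cite[\S7]{LS} conjectured that the larger of the two bounds is the answer for $\ell=k-2$ and $d=k-3$.

Two recent developments are relevant here. A theorem of Vlassis and Thomas~\cite{VT} led to Feige's conjectured inequality and hence to the thresholds for perfect matchings; see~\cite{Fu,MS}. Lin, Wang, Zhang and Zhou~\cite{LWZZ} determined the threshold for tight cycles ($s=1$) when $t$ is odd and $d\ge C\sqrt t$.

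\subsection*{Outcomes}

For $0\le j\le k$, let $p_j=\max\{j\lambda,\,(j-r)/(k-r)\}$. Define
\[
\sigma=\max_{1\le j\le t}\Pr[\Bin(t,p_j)\ge j],\qquad
\kappa=\max_{0\le p\le1}\ \min_{I}\ \Pr[\Bin(t,p)\notin I],
\]
where $I$ ranges over the sets of $s$ consecutive integers. Note that $\kappa=0$ for $d>\ell$ and $\kappa=2^{-s}$ for $d=\ell$. The term $j=1$ of $\sigma$ is the space barrier, and by Lemma~\ref{lem:cap} it is the largest term whenever $t\le rq$.

\begin{theorem}[Main result]\label{thm:main}
We have $\delta_d^{\HC}(k,\ell)\ge\max\{\sigma,\kappa\}$. Equality holds in each of these cases:
\begin{enumerate}
\item[(i)] $d\ge\ell$;
\item[(ii)] $d=k-3$;
\item[(iii)] $d,s\ge\alpha k$, where $\alpha>0$ is arbitrary and $k\ge k_0(\alpha)$;
\item[(iv)] $d\ge C\sqrt k$, where $C$ depends only on $s$.
\end{enumerate}
\end{theorem}

Case (i) contains the thresholds of~\cite{KMO,LS} mentioned above. It also resolves the problem for loose cycles.

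\begin{corollary}
For all $k\ge3$ and $1\le d<k$,
\[
\delta_d^{\HC}(k,1)=\max\Big\{1-\Big(1-\frac1{2(k-1)}\Big)^{k-d},\ \max_{0\le i<k-d}\Pr\Big[\Bin\Big(k-d,\frac i{k-1}\Big)>i\Big]\Big\}.
\]
\end{corollary}

For $d=1$ this tends to $1/2$ as $k\to\infty$, whereas the value conjectured in~\cite{BHS} tends to $1-e^{-1/2}$.

For $(t,s)=(3,2)$, the number $\kappa$ is the maximum of $p^3+\min\{3p^2(1-p),(1-p)^3\}$ over $p\le1/2$. This is attained at $p=(\sqrt3-1)/2$, which gives the next result. It refutes the conjecture from~\cite{LS} for all odd $k\ge9$.

\begin{corollary}
For odd $k$,
\[
\delta_{k-3}^{\HC}(k,k-2)=\begin{cases}91/216&\text{if }k=5,\\ 169/512&\text{if }k=7,\\ 11/2-3\sqrt3=0.3038\ldots&\text{if }k\ge9.\end{cases}
\]
\end{corollary}

One might hope for equality in Theorem~\ref{thm:main} for all parameters. This is false, so the lower bound on $d$ in (iii) cannot be dropped.

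\begin{proposition}\label{prp:false}
If $d=1$, $k=2s+1$ and $s$ is large, then $\delta_d^{\HC}(k,\ell)>\max\{\sigma,\kappa\}$.
\end{proposition}

\subsection*{Organisation of the paper}

In \S\ref{sec:framework} we prove the lower bounds and reduce Theorem~\ref{thm:main} to four propositions, which are proved in \S\S\ref{sec:con}--\ref{sec:embed}. Open problems follow in \S\ref{sec:end}. Two calculations are deferred to Appendix~\ref{sec:aux}.

\section{A framework for Hamiltonicity}\label{sec:framework}

\subsection{Necessary conditions}

Put $w_j=p_j-p_{j-1}$. Then $w_j=1/(qs)$ for $j\le rq$, and $w_j=1/((q-1)s)=1/(k-r)$ for $j>rq$. These $k$ weights sum to $1$. Each edge of a long $\ell$-cycle has $rq$ vertices of degree $q$, and its other vertices have degree $q-1$. So the numbers $1/(s\deg v)$ on an edge are $w_1,\dots,w_k$.

For $X\subseteq[n]$ and $1\le j\le k$, let $H_j(X)$ consist of all $k$-sets $e\subseteq[n]$ with $|e\cap X|\notin[j-s,j-1]$. Graphs of this type were introduced by Han and Zhao~\cite{HZ}.

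\begin{lemma}\label{lem:lower}
If $p_{j-1}\le|X|/n<p_j$ and $n$ is large, then $H_j(X)$ has no Hamilton $\ell$-cycle.
\end{lemma}

\begin{proof}
In such a cycle, $|X|/n$ is the average of $\sum_{v\in e\cap X}1/(s\deg v)$ over the edges $e$. Between consecutive edges, $|e\cap X|$ changes by at most $s$. Hence it is always at least $j$ or always at most $j-s-1$. So $|X|/n\ge p_j$ or $|X|/n\le(j-s-1)/(k-r)<p_{j-1}$.
\end{proof}

If $|X|/n\to p$, the relative minimum $d$-degree of $H_j(X)$ is at least
\begin{equation}\label{eq:lower}
\min_{0\le i\le d}\Pr\big[\Bin(t,p)+i\notin[j-s,j-1]\big]-o(1).
\end{equation}
Taking $p=p_j$ gives the lower bound $\sigma$. Since the intervals $[p_{j-1},p_j]$ cover $[0,1]$, we also obtain the lower bound $\kappa$.

\begin{proof}[Proof of Proposition~\ref{prp:false}]
Here $t=2s$, and $\kappa\to0$ by Chebyshev's inequality. The terms $j=1,2$ of $\sigma$ tend to $1-e^{-2/3}$ and $1-\frac73e^{-4/3}$, both less than $1/2$. For $j\ge3$ we have $p_j=(j-1)/t$. Janson~\cite{Jan} proved that, for large $t$, the probability $\Pr[\Bin(t,i/t)>i]$ is largest at the integer $i$ nearest to $2t/3$. There it tends to $1/2$. So $\sigma>\kappa$, and $\sigma$ is attained at some $j>s$. For this $j$ and $p=p_j$, both probabilities in~\eqref{eq:lower} exceed $\sigma$.
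\end{proof}

\subsection{Sufficient conditions}

The \emph{components} of a $k$-graph are the classes of edges under the transitive closure of sharing at least $\ell$ vertices. Let $\partial C$ be the family of $\ell$-sets contained in an edge of $C$.

A \emph{walk} with $j\ge1$ edges is a sequence $v_1\dots v_{js+\ell}$ in which $\{v_{is+1},\dots,v_{is+k}\}$ is an edge for $0\le i<j$. Its \emph{ends} are its first and last $\ell$-tuples. If they are equal, the walk is \emph{closed}, and its \emph{vector} counts the occurrences of each vertex among $v_1,\dots,v_{js}$.

Split an edge into $r$ lists of size $q$, followed by $s-r$ lists of size $q-1$. Fill the positions congruent to $i$ modulo $s$ by cycling through the $i$th list, and stop after $q(q-1)$ edges. We call the resulting closed walk \emph{basic}. Its vector has $rq$ entries $q-1$ and $k-rq$ entries $q$. So it is proportional to an arrangement of $w_1,\dots,w_k$ on the edge, and every arrangement occurs.

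From now on, let $\delta=\max\{\sigma,\kappa\}$ and fix $\eps>0$. Call a $k$-graph $R$ \emph{dense} if its order $v(R)$ is at least a large constant $n_0(k,\eps)$ and $\delta_d(R)\ge(\delta+\eps)\binom{v(R)-d}{t}$.

\begin{proposition}[Connectivity]\label{prp:con}
Every dense $R$ has a component $C(R)$ that contains more than half of the edges through each $d$-set. If $R-x$ is also dense, then $C(R-x)\subseteq C(R)$.
\end{proposition}

\begin{proposition}[Space]\label{prp:space}
In cases \textup{(i)--(iv)}, if $R$ is dense, then the all-ones vector lies in the interior of the cone in $\mathbb R^{V(R)}$ spanned by the vectors of the basic walks in $C(R)$.
\end{proposition}

\begin{proposition}[Passage]\label{prp:pass}
In cases \textup{(i)--(iv)}, if $R$ and $R-x$ are dense, then $R$ has a walk that contains $x$ exactly once and has both ends in $\partial C(R-x)$.
\end{proposition}

\begin{proposition}[Embedding]\label{prp:embed}
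Suppose that the conclusions of Propositions~\ref{prp:con}--\ref{prp:pass} hold. Then every $k$-graph $G$ of large order $n$ divisible by $s$ with $\delta_d(G)\ge(\delta+3\eps)\binom{n-d}{t}$ has a Hamilton $\ell$-cycle.
\end{proposition}

Together these prove Theorem~\ref{thm:main}. Theorem~2.4 of~\cite{LS} would make Propositions~\ref{prp:pass} and~\ref{prp:embed} unnecessary. However, that theorem needs an additional hypothesis such as passage; the gap is in~\cite[Lemma~5.8]{LS}.

\begin{example}
Let $(k,\ell)=(5,3)$. Take a vertex $x$ and disjoint sets $X,Y\not\ni x$ of size $\lfloor n/10\rfloor$. The edges through $x$ are those with one vertex in $X$ and three in $Y$. The other edges are the $5$-sets that avoid $x$ and do not meet both $X$ and $Y$. Any induced subgraph of order divisible by $5$ with at least ten vertices in each of $X$, $Y$ and the remainder has one component and a perfect matching. So the hypotheses of~\cite[Theorem~2.4]{LS} hold.

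Suppose there is a Hamilton $3$-cycle. Its edges through $x$ form a walk $f\,x\,f'$ or $f\,u\,x\,v\,f'$ with ends $f,f'$. Each end also lies in an edge avoiding $x$, so $f,f'\subseteq Y$. In the first case the edges through $x$ miss $X$. In the second case $u,v\in X$, and the middle edge contains both. Neither is possible.
\end{example}

\subsection{Methodology}

We select a large component in each link, as in~\cite{LS22}. Lin, Wang, Zhang and Zhou~\cite{LWZZ} bounded such components with Harper's isoperimetric theorem for Hamming graphs~\cite{Har}. We need arbitrary distances and two links at once, and obtain this by rearranging two coordinates at a time. For space, the duality argument of~\cite{AFHRRS} leads to a tail bound for a weighted sum of order statistics. As in~\cite{Fu}, the theorem of Vlassis and Thomas turns this into a problem about a simplex. The embedding follows the blow-up cover method of~\cite{LS24,LS}.

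\section{Connectivity}\label{sec:con}

A \emph{product space} is a product of at most $t$ finite probability spaces, with measure $\mu$. Two subsets are \emph{$h$-separated} if each point of one differs from each point of the other in more than $h$ coordinates. We write $a,b,a',b'$ for the measures of $A,B,A',B'$. The bounded differences inequality, applied to the distance from $A$, gives
\begin{equation}\label{eq:conc}
ab\le e^{-h^2/t}\quad\text{for $h$-separated $A,B$.}
\end{equation}
We need the following sharp statement.

\begin{theorem}\label{thm:iso}
Let $(A,B)$ and $(A',B')$ be $s$-separated pairs in a product space.
\begin{enumerate}
\item[(a)] We have $\min\{a,b\}\le\kappa/2$.
\item[(b)] If $a+b>\kappa$, $a'+b'>\kappa$, $a\ge b$ and $b'\ge a'$, then $A$ and $B'$ are not $(s-1)$-separated.
\item[(c)] If pairwise $s$-separated sets have total measure above $\kappa$, then one of them has more than half of the total, and the others together have measure at most $\kappa/2$.
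\end{enumerate}
\end{theorem}

\subsection{Reduction to binomial distributions}

We use two standard operations.

\emph{Compression.} Order every factor. On each line in direction $i$, replace the trace of $A$ by a top segment of the same measure, and that of $B$ by a bottom segment, splitting atoms if necessary. This preserves $h$-separation. Indeed, if two lines are at distance less than $h$, then the trace of $A$ on the first or that of $B$ on the second is empty. At distance $h$, the two traces are disjoint subsets of the factor. Both properties survive. After compressing in every direction, $A$ is an up-set and $B$ is a down-set. Any up-set that contained $A$ still does.

\emph{Thinning} (cf.~\cite{Fei}). Consider two quantities that are affine in the measure on each factor. If a factor has three atoms, we can move its measure along a segment until an atom vanishes, fixing the first quantity and not decreasing the second. So we can pass continuously to factors with at most two atoms.

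A \emph{configuration} consists of $s$-separated pairs $(A,B)$ and $(A',B')$ such that $A,B'$ are $(s-1)$-separated. Its \emph{profile} is $(a,b,a',b')$. It is \emph{cubical} if the space is $\{0,1\}^u$, the sets $A,A'$ are up-sets and $B,B'$ are down-sets. It is \emph{binomial} if moreover all coordinates have the same bias $p\in(0,1)$ and membership in each set depends only on the number of ones.

\begin{lemma}\label{lem:reduce}
Let $\Phi=\min\{\Phi_1,\Phi_2\}$ for linear forms $\Phi_1,\Phi_2$ on $\mathbb R^4$, and let $\gamma\in\mathbb R$. Let $\mathcal K$ be a non-empty, relatively open and closed subset of the set of profiles with $\Phi>\gamma$. Then $\mathcal K$ contains the profile of a binomial configuration.
\end{lemma}

\begin{proof}
A path of profiles along which $\Phi$ does not decrease cannot leave $\mathcal K$. So compression and thinning turn any configuration in $\mathcal K$ into a cubical one in $\mathcal K$, without decreasing $\Phi$ or increasing the dimension. By compactness, choose a cubical configuration in $\mathcal K$ that maximises $\Phi$, then minimises $u$, and then maximises $a+a'-b-b'$. All its biases $\pi_i$ lie in $(0,1)$. It suffices to prove symmetry in any two coordinates, say the first two.

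Fixing these coordinates gives four quadruples of sections, which we label $00,01,10,11$. Let the label $\vee$ stand for the unions of the sections $01$ and $10$ in the case of $A,A'$, and for their intersections in the case of $B,B'$. Define $\wedge$ the other way round. Call $01,10,\vee,\wedge$ the \emph{middle} labels. Let $\omega$ be any distribution on the six labels with
\begin{equation}\label{eq:sqrt}
\sqrt{\omega_{00}}+\sqrt{\omega_{11}}\le1.
\end{equation}
Label the cells of a finite grid on the unit square according to $\omega$, placing $00$ and $11$ on squares in opposite corners. Then $00$ and $11$ share no row or column. Replace the first two coordinates by this grid, and put over each cell the sections named by its label.

The result is a configuration. To see this, take an up-set $U$ and a down-set $D$ that are $h$-separated. The sections $U_i,D_j$ are $h$-separated if $i=j$, and are always $(h-2)$-separated. They are $(h-1)$-separated unless $(i,j)=(11,00)$. Indeed, if $i\ne11$, then $U_i\subseteq U_{01}\cup U_{10}$ and $D_j\subseteq D_{00}$, and the case $j\ne00$ is symmetric. Note that if $\omega_{00}\omega_{11}=0$, one coordinate can be used instead of the grid.

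Start from the original distribution, and keep the proportions among the middle labels fixed. Then $(\Phi_1,\Phi_2)$ is an affine function of $(\omega_{00},\omega_{11})$. If this function is singular, it is constant on a line through the starting point. The left side of~\eqref{eq:sqrt} is concave, so we can follow this line in one direction until $\omega_{00}\omega_{11}=0$. This contradicts the minimality of $u$. Hence the function is non-singular. Therefore~\eqref{eq:sqrt} is tight, since otherwise we could increase $\Phi$. By Cauchy--Schwarz, $\pi_1=\pi_2$.

As $\omega_{01}=\omega_{10}$, replacing $01,10$ by $\vee,\wedge$ preserves the profile. Shift a small weight $\tau$, of either sign, from $\wedge$ to $\vee$. Suppose this changes $(\Phi_1,\Phi_2)$. We can undo the change by moving $(\omega_{00},\omega_{11})$ by a non-zero linear function of $\tau$. By strict concavity, for one sign of $\tau$ this makes~\eqref{eq:sqrt} strict, and we can again increase $\Phi$. So the shift does not change $(\Phi_1,\Phi_2)$. Using $\vee$ for both middle sections thus gives a cubical configuration in $\mathcal K$ with the same $\Phi$. Since $a+a'-b-b'$ was maximal, the sections $01$ and $10$ coincide.
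\end{proof}

The next lemma is proved in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:bin}
Let $Y\sim\Bin(u,p)$ with $0<p<1$. If $i<j$ and $\Pr[Y=i]\ge\Pr[Y=j]>0$, then $\Pr[Y\le i]>\Pr[Y>j]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We first show that no binomial configuration violates (b). Let $Y\sim\Bin(u,p)$ be the number of ones, and view the four sets as sets of values of $Y$. Choose $I=[i,i+s-1]$ to maximise $\Pr[Y\in I]$. Adding an independent variable to $Y$ cannot increase this maximum, so $\Pr[Y\in I]\ge1-\kappa$. Hence $I$ meets $A\cup B$.

Suppose that $I$ misses $A$. Then $i\le\max B$, so $i+s<\min A\le u$. The choice of $I$ gives $\Pr[Y=i]\ge\Pr[Y=i+s]>0$. Now Lemma~\ref{lem:bin} yields $b>a$, a contradiction. So $I$ meets $A$, and by symmetry it meets $B'$. Thus $A$ and $B'$ are not $(s-1)$-separated.

If (a) fails, apply Lemma~\ref{lem:reduce} with $(\Phi_1,\Phi_2)=(a,b)$ to all profiles with $\Phi>\kappa/2$. In the resulting binomial pair, varying $p$ moves $a$ and $b$ in opposite directions, so we may take $a=b>\kappa/2$. Then $(A,B,A,B)$ is a binomial configuration violating (b), which is impossible.

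For (b), use $(\Phi_1,\Phi_2)=(a+b,a'+b')$ and $\gamma=\kappa$. By (a), the conditions $a\ge b$ and $b'\ge a'$ define a relatively open and closed set. It has no binomial member, so it is empty.

For (c), move the measure on each factor in turn along a segment to a point mass, without decreasing the total measure of the sets. At the end, one set has measure $1$. If initially no set had more than half of the total, then at some moment one has exactly half, contrary to (a). The last assertion also follows from (a).
\end{proof}

\subsection{The dominant component}

For $C\subseteq R$ and a $d$-set $S$, let $C(S)\subseteq V(R)^t$ consist of the tuples that complete $S$ to an edge of $C$. We use the uniform measure. If $R$ is dense, then $\mu(R(S))>\delta+\eps/2$.

\begin{proof}[Proof of Proposition~\ref{prp:con}]
For distinct components $C,C'$, the sets $C(S),C'(S)$ are $s$-separated. By Theorem~\ref{thm:iso}(c), some component $C_S$ contains more than half of the edges through $S$. Suppose that $|S\cap S'|=d-1$ and $C_S\ne C_{S'}$. Then $A=C_S(S)$ and $B'=C_{S'}(S')$ are $(s-1)$-separated. With $B=R(S)\setminus A$ and $A'=R(S')\setminus B'$, this contradicts Theorem~\ref{thm:iso}(b). So all $C_S$ coincide.

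If $x\notin S$, the link of $S$ in $C(R-x)$ has measure above $\kappa/2$ in $V(R)^t$. By Theorem~\ref{thm:iso}(c), the component of $R$ containing $C(R-x)$ is $C_S$.
\end{proof}

\section{Space}\label{sec:space}

Let $E,E_1,E_2,\dots$ be standard exponential variables, and let $\Gamma_\nu$ be a standard gamma variable of shape $\nu$, all independent. For $x\in[0,\infty)^u$, put
\[
K_\nu(x)=\Pr\Big[\sum_{i\le u}(x_i-1)E_i\le\Gamma_\nu\Big].
\]

\begin{theorem}[Vlassis and Thomas~\cite{VT}]\label{thm:VT}
If $X_1,\dots,X_t$ are independent and non-negative with means at most $1$, then $\Pr[K_1(X_1,\dots,X_t)\le\theta]\le\theta$ for all $\theta\in[0,1]$.
\end{theorem}

\subsection{Caps of a simplex}

In this subsection only, the weights $w_i$ are arbitrary.

\begin{lemma}\label{lem:cap}
Let $0<w_1\le\dots\le w_u$ take at most two values and have partial sums $p_j$. Let $\nu\ge1$ satisfy $1-p_u\ge\nu w_u$. If $x_1\ge\dots\ge x_u\ge0$ and $\sum w_ix_i\ge1$, then
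\[
K_\nu(x)\le\max_j\Pr[\Be(j,u-j+\nu)\le p_j],
\]
where the maximum is over $j=1$ and all $j$ with $w_j>w_1$.
\end{lemma}

The proof is variational, in the spirit of Sz\'ekely and Bakirov~\cite{SB}. We use Ball's theorem~\cite{Ball} (see~\cite[\S2.5]{BGVV}): if $F$ is positive, integrable and log-concave on $\mathbb R^2$, then $v\mapsto(\int_0^\infty F(\tau v)\,d\tau)^{-1}$ is convex. We also need the following lemma, proved in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:edge}
Let $n,m>1$, $P>0$ and $Q\ge m$ be real, and put
\[
\Psi(\alpha,\beta)=\int_{-1}^\infty\eta\,(1-\alpha\eta)_+^{n-1}(1-\beta\eta)_+^{m-1}\,d\eta.
\]
As $\theta$ increases through $(0,1)$, a positive value of $\Psi((1-\theta)/P,\theta/Q)$ is never followed by a negative one.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
By scaling $w$ down and $x$ up slightly and passing to a limit, we may assume that $\nu>1$. As $K_\nu$ is decreasing, it suffices to consider a maximiser $x$ subject to $\sum w_ix_i=1$. Put $z_i=x_i-1$ and $T=\sum z_iE_i-\Gamma_\nu$. Since $z_1>0$ and $\nu>1$, the density $f$ of $T$ is positive and log-concave, with a bounded continuous derivative. The density of $T+zE$ at $0$ is
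\[
g(z)=\int_0^\infty f(-z\tau)e^{-\tau}\,d\tau.
\]
By Ball's theorem, $J=1/g$ is convex. Weighting a standard exponential or gamma variable by its value amounts to adding a copy of $E$. This gives
\begin{equation}\label{eq:der}
\partial_iK_\nu=-g(z_i),\qquad \sum z_ig(z_i)=\nu g(-1),\qquad
\partial_i\partial_jK_\nu=-(1+\mathbf 1_{i=j})\,g[z_i,z_j].
\end{equation}
Here $g[z,z']$ is the divided difference, read as $g'(z)$ if $z=z'$. The last formula also uses that the density $\tilde f$ of $Y+zE$ satisfies $\tilde f+z\tilde f'=f_Y$.

Group the indices with $x_i>0$ into classes $I_1,\dots,I_c$, on which $z_i$ takes the values $\zeta_1>\dots>\zeta_c$. Let $n_i$ be the size and $W_i$ the total weight of $I_i$. Put $\zeta_{c+1}=-1$, $n_{c+1}=u+\nu-\sum_{i\le c}n_i$ and $W_{c+1}=1-\sum_{i\le c}W_i$. By our hypotheses, $W_i/n_i$ is non-decreasing for $i\le c+1$.

By Lagrange's condition, $g(\zeta_i)$ is proportional to $W_i/n_i$ for $i\le c$. This extends to $i=c+1$, because $\sum W_i\zeta_i=0=\sum n_i\zeta_ig(\zeta_i)$. Hence $J(\zeta_i)\ge J(-1)$. On $(-\infty,0)$, the function $g$ is analytic and tends to $0$ at $-\infty$, so it is not constant on any interval there. By convexity, $J'(\zeta_i)>0$ for $i\le c$. In particular, $W_i/n_i$ is strictly increasing for $i\le c$.

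A class $I_i$ on which $w$ is constant is a singleton. Otherwise, raise its first entry and lower its last at unit rate. By~\eqref{eq:der}, the first derivative of $K_\nu$ is zero and the second is $-2g'(\zeta_i)>0$, a contradiction. If $c=1$, then $x$ has $j$ entries $1/p_j$ followed by zeros, where $j=1$ or $w_j>w_1$, and we are done.

So let $c\ge2$. If $n_1=1$, raise $\zeta_1$ at rate $J(\zeta_1)$ and lower $\zeta_2$ at rate $J(\zeta_2)/n_2$. This preserves $\sum w_ix_i$. As $-g[z,z']=g(z)g(z')J[z,z']$, the second derivative of $K_\nu$ is
\[
2J'(\zeta_1)-2J[\zeta_1,\zeta_2]+(1+1/n_2)J'(\zeta_2)>0,
\]
a contradiction. Therefore $I_1$ contains both weights, and $w$ equals $w_u$ on all later classes. It follows that $c=2$ and $n_2=1$.

Put $j=n_1\ge2$ and $m=n_3>1$. Let $(U,V)$ have density proportional to $U^{j-1}(1-V)^{m-1}$ on $0<U<V<1$. Dividing by $\sum E_i+\Gamma_\nu$ shows that $K_\nu(x)=F(1-x_{j+1}/x_1)$, where
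\[
F(\theta)=\Pr[\theta(U-p_j)+(1-\theta)(V-p_{j+1})\le0].
\]
With $\eta=(V-U)/w_u-1$, this event reads $U\le p_j-(1-\theta)w_u\eta$. On its boundary, $1-V=1-p_{j+1}-\theta w_u\eta$. Hence $F'(\theta)$ is a positive multiple of $\Psi((1-\theta)/P,\theta/Q)$, with $n=j$, $P=p_j/w_u$ and $Q=(1-p_{j+1})/w_u\ge m$. By Lemma~\ref{lem:edge}, $F\le\max\{F(0),F(1)\}$. These two values are the terms $j+1$ and $j$ of the claimed bound.
\end{proof}

We record a limiting form. If $z_1\ge\dots\ge z_u\ge0$ and $M=\sum w_iz_i>yw_u>0$, then
\begin{equation}\label{eq:limit}
\Pr\Big[\sum z_iE_i\le y\Big]\le\max_{1\le j\le u}\Pr[\Gamma_j\le yp_j/M].
\end{equation}
To see this, apply the lemma to $x_i=\nu z_i/y$ and the weights $yw_i/(\nu M)$, and let $\nu\to\infty$.

\subsection{Tilings of the dominant component}

We return to the weights of \S\ref{sec:framework}. For $x\in[0,\infty)^t$, let $\phi(x)=\sum_{i\le t}w_ix_{(i)}$, where $x_{(1)}\ge\dots\ge x_{(t)}$ are the entries of $x$.

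\begin{lemma}\label{lem:joint}
Assume one of \textup{(i)--(iv)}. Let $A,B$ be $s$-separated sets in a product space with $t$ factors, where $a+b>\delta$ and $a>b$. Let $X_i\ge0$ be a function of the $i$th coordinate with mean at most $1$. Then $\phi(X_1,\dots,X_t)<1$ at some point of $A$.
\end{lemma}

\begin{proof}
Suppose that $\phi(X)\ge1$ on $A$. Add constants so that $\Exp X_i=1$, order each factor by $X_i$, and compress. Then thin each factor, fixing $\Exp X_i$ and not decreasing $a+b$. By Theorem~\ref{thm:iso}(a), we keep $a>b$ throughout. In particular, $a>\delta/2$. By Theorem~\ref{thm:VT} and Lemma~\ref{lem:cap},
\begin{equation}\label{eq:aK}
a\le\max_AK_1(X)\le\sigma.
\end{equation}
So $b>0$, and $B$ contains the bottom point. In case (i) we have $t\le s$, and this is already a contradiction. Assume from now on that $t>s$.

Call a coordinate of a point \emph{low} if it is the lower of two atoms. Each point of $A$ has fewer than $t-s$ low coordinates, and $X_i\ge1$ on the others. Let $N_i$ be the set of points outside $A$ that enter $A$ when coordinate $i$ is raised. Then $\Exp[(X_i-1)\mathbf 1_A]=(1-\min X_i)\mu(N_i)\le\mu(N_i)$. The sets $N_i$ avoid $A\cup B$, and each point lies in at most $t-s$ of them. Since $w$ is non-decreasing, $\phi(X)\le(p_t/t)\sum X_i$. With $\Delta=t/p_t-t\ge d$, we obtain the following relative of Frankl's shadow inequality~\cite{Fra}:
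\begin{equation}\label{eq:markov}
\Delta\delta/2<\Delta a\le(t-s)(1-\delta).
\end{equation}

\emph{Case} (ii). Here $(t,s)=(3,2)$ and $\Delta=k-2$, so~\eqref{eq:markov} says $\delta<2/k$. But $\sigma\ge91/216>2/5$ for $k=5$, and $\kappa>2/7$.

\emph{Case} (iv). Taking $p=1/2$ shows that $\kappa\ge1-s/\sqrt t$ and $\kappa\ge2^{-t}$. If $t\ge9s^2$, then $\delta\ge2/3$, and~\eqref{eq:markov} gives $d<3s\sqrt t$. Otherwise it bounds $d$ in terms of $s$. Both are impossible for large $C$.

\emph{Case} (iii). Let $k\to\infty$ with $\alpha$ fixed. We have $\alpha/2\le tp_j\le(1-\alpha)j$ for $j\ge1$, and $\sigma\ge1-e^{-\alpha/2}$. So $b=o(1)$ by~\eqref{eq:conc}. By~\eqref{eq:aK}, some value $x$ of $X$ on $A$ has $K_1(x)\ge\sigma-o(1)$. Sort $x$ decreasingly and append $d$ zeros. Let $u$ be the number of entries that are at least $1$, and put $L=\sum_{u<i\le t}(1-x_i)\le t-s=\ell-d$. Let $\bar w\ge\max\{w_u,1/k\}$ be the mean of $w_{u+1},\dots,w_k$. By $\phi(x)\ge1$ and Chebyshev's sum inequality,
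\[
M:=\sum_{i\le u}w_i(x_i-1)\ge\sum_{u<i\le k}w_i(1-x_i)\ge\bar w(L+d).
\]
Put $y=L+k^{2/3}$. As $d/\ell-d/k\ge\alpha^2$, we have $y\bar w/M\le1-d/\ell+o(1)\le(1-\alpha^2/2)t/k$. By a variance bound, $\Gamma_1+\sum_{u<i\le t}(1-x_i)E_i\le y$ with probability $1-o(1)$. So~\eqref{eq:limit} yields
\[
\sigma-o(1)\le\max_{1\le j\le t}\Pr[\Gamma_j\le(1-\alpha^2/2)tp_j].
\]
The terms with $j\ge j_0(\alpha)$ are below $\sigma/2$, since $tp_j\le(1-\alpha)j$. For $j<j_0$, Poisson approximation gives $\Pr[\Gamma_j\le tp_j]\le\sigma+o(1)$. As $\alpha/2\le tp_j\le j_0$, the factor $1-\alpha^2/2$ lowers this probability by an amount bounded away from zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:space}]
Otherwise there is a non-zero $y\in\mathbb R^{V(R)}$ with $\sum_vy(v)\le0$ such that $\sum w_iy(v_i)\ge0$ for every ordering $v_1,\dots,v_k$ of every edge of $C=C(R)$. Let $S$ consist of $d$ vertices with the smallest values. Their mean is negative, say $-1$. Define $X=0$ on $S$ and $X=y+1$ elsewhere. Then $X\ge0$, and $X$ has mean at most $1$. Averaging our inequalities over the orderings of $S$ shows that $\phi(X(v_1),\dots,X(v_t))\ge1$ on $A=C(S)$. This contradicts Lemma~\ref{lem:joint} with $B=R(S)\setminus A$.
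\end{proof}

\section{Passage}\label{sec:pass}

\begin{proof}[Proof of Proposition~\ref{prp:pass}]
Put $V=V(R)\setminus\{x\}$, $C=C(R-x)$ and $D=\partial C$. It suffices to find an edge $e$ of $R$ and a set $Z$ with $x\in Z\subseteq e$ such that one of the following holds.
\begin{enumerate}
\item[(P1)] $|Z|=s-r$, and $e\setminus(Z\cup Q_1),\,e\setminus(Z\cup Q_2)\in D$ for some disjoint $r$-sets $Q_1,Q_2\subseteq e\setminus Z$.
\item[(P2)] $|Z|\le\max\{r,s-r\}$, and all $\ell$-subsets of $e\setminus Z$ lie in $D$.
\end{enumerate}
Given (P1), order $e$ so that it ends with $Q_2,Z,Q_1$, and repeat this order cyclically for $k+\ell-r$ terms. This walk meets each vertex of $Z$ once, and its ends are the sets $e\setminus(Z\cup Q_i)$. Given (P2), enlarge $Z$ to size $s-r$ or $r$. In the first case (P1) holds. In the second, order $e$ so that it ends with $Z$, and repeat for $2k-r$ terms. Again each vertex of $Z$ occurs once, and both ends avoid $Z$.

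In case (i), all $\ell$-subsets of $V$ lie in $D$, so (P2) holds. Assume now that $t>s$.

\emph{Case} (iii), \emph{and case} (iv) \emph{with $t\ge9s^2$.} Take a $(d-1)$-set $S\subseteq V$ and $v\in V\setminus S$. The subsets $R(S+x)$ and $C(S+v)$ of $V^t$ have measures above $\delta$ and $\delta/2$. In case (iv) they intersect, as $\delta\ge2/3$. In case (iii), by~\eqref{eq:conc}, they have points at distance $O_\alpha(\sqrt k)<s/2-1$. Either way, there are edges $e\ni x$ and $e'\in C$ with $|e\setminus e'|\le s/2$. Then (P2) holds with $Z=e\setminus e'$.

\emph{Case} (ii). Here $(t,s)=(3,2)$. For a $d$-set $S\subseteq V$, let $y$ be the proportion of $v\in V$ with $S+v\notin D$. Tuples in $C(S)$ use none of these vertices. The other tuples in the link of $S$ in $R-x$ use only these vertices. So $(1-y)^3>\kappa/2>1/8$ and $y^3+(1-y)^3>\kappa$. This gives $y<(\sqrt3-1)/2$, so $y^2<0.14$.

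Choose $S$ and two further vertices $u,v\in V$ at random. The probability that $S+u,S+v\notin D$ is then below $0.15$. If (P1) fails, then for each edge $e\ni x$ at most one $\ell$-subset of $e-x$ lies in $D$. The same probability is then at least $\delta(1-2/(k-1))\ge\kappa/2>0.15$, a contradiction.

\emph{Case} (iv) \emph{with $t<9s^2$.} Now $k$ is large in terms of $s$ and $t$. Fix a $(d-1)$-set $S\subseteq V$. Let $F$ be the set of $t$-tuples of distinct vertices of $V\setminus S$ in which no $t-s+1$ entries complete $S$ to a member of $D$. For $v\in V\setminus S$, let $F_v\subseteq V^{t-1}$ be the section of $F$ with first entry $v$. Let $B'\subseteq V^t$ consist of the tuples that lie in $F_v$ after deleting some entry. Then $C(S+v)$ and $B'$ are $(s-1)$-separated. Indeed, otherwise $v$ and $t-s$ entries of a tuple in $F_v$ would complete $S$ to a member of $D$.

Theorem~\ref{thm:iso}(b) with $A'=\varnothing$ gives $\mu(B')\le\kappa$. By the Loomis--Whitney inequality, $(1-\mu(B'))^{t-1}\le(1-\mu(F_v))^t$. Hence
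\[
\mu(F)\le1-(1-\kappa)^{1-1/t}=\kappa-2c
\]
for some $c=c(s,t)>0$.

Split a random $(k-1)$-set $Y\subseteq V$ at random into $S$ and a $t$-tuple. With probability at least $c$, the set $Y+x$ is an edge and the tuple is not in $F$. By a union bound and averaging, there is an edge $Y+x$ such that $Y\setminus Q\in D$ for at least a $c2^{-t}$ proportion of the $(s-1)$-sets $Q\subseteq Y$. Take a random sunflower in $Y$ with a core of size $s-r-1$ and $\lfloor(k-s)/r\rfloor>2^t/c$ petals of size $r$. In some outcome, two of its members are such sets $Q$. Then (P1) holds, with $Z$ consisting of $x$ and the core.
\end{proof}

\section{Embedding}\label{sec:embed}

We write $x\gg y$ if $y$ is sufficiently small in terms of $x$ and the earlier constants.

\subsection{Allocation}

By~\cite[Proposition~3.1]{KMO}, there is $L=L(k,\ell)$ such that any two ordered $\ell$-subsets of an edge are joined by a walk with exactly $L$ edges inside that edge. Hence, for a component $C$, any two ordered members of $\partial C$ are joined by a walk in $C$.

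\begin{lemma}\label{lem:alloc}
Let $1/h\gg\eta\gg1/m$. Let $R$ have $h$ vertices, let $R'$ be $R$ or $R-x$, and suppose both are dense. Take integers $n_v=(1\pm2\eta)m$ for $v\in V(R')$, and $n_x=1$ if $R'\ne R$. If $\sum n_v\equiv\ell\pmod s$, then any two ordered members of $\partial C(R')$ are joined by a walk in $R$ that contains each $v$ exactly $n_v$ times.
\end{lemma}

\begin{proof}
Put $C=C(R')$. For $u,v$ in a common edge of $C$, the vectors of two suitable basic walks differ by $\mathbf e_u-\mathbf e_v$. There are also closed walks with $L$ and $L+1$ edges. As $C$ is connected and spans $R'$, these walks generate the lattice $\Lambda$ of integer vectors on $V(R')$ whose sum is divisible by $s$. Let $\mathcal Z$ consist of these two walks and all basic walks in $C$. We identify them with their vectors.

Take a walk of length $O_h(1)$ between the given ends that passes through the end of each member of $\mathcal Z$. If $R'\ne R$, let it contain $x$ exactly once, using Proposition~\ref{prp:pass}. The missing multiplicities form a vector $\mathbf b\in\Lambda$. For any constant $M=M(h)$, Proposition~\ref{prp:space} shows that $\mathbf b-M\sum_{z\in\mathcal Z}z$ is a non-negative combination of $\mathcal Z$. Round its coefficients down. The remainder lies in $\Lambda$ and is bounded independently of $M$. For large $M$, it is thus an integer combination of $\mathcal Z$ with coefficients in $[-M,M]$. So $\mathbf b$ is a non-negative integer combination of $\mathcal Z$, and we insert the corresponding closed walks.
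\end{proof}

\subsection{Covering with blow-ups}

A hypergraph satisfies a property $\mathsf P$ \emph{$(\rho,h)$-robustly} if, for each set of $\rho$ vertices, at least a $1-h^{-2}$ proportion of its $h$-supersets induce a member of $\mathsf P$. A family of disjoint vertex sets, called \emph{clusters}, is a \emph{$\mathsf P$-blow-up} if the edges in its union that meet each cluster at most once form the complete blow-up of a member of $\mathsf P$. This member is the \emph{reduced graph}. We quote~\cite[Proposition~6.3]{LS24} in the form of~\cite[Proposition~4.12]{LS}.

\begin{proposition}\label{prp:cover}
Let $1/k,1/h_1\gg1/h_2\gg\eta\gg1/m_2\gg1/m_1\gg1/n$. Suppose that an $n$-vertex hypergraph with edges of size at most $k$ satisfies $\mathsf P$ both $(1,h_1)$-robustly and $(2h_1-2,h_2)$-robustly. Then it has a cyclic sequence of $\mathsf P$-blow-ups $\mathcal V^1,\mathcal W^1,\dots,\mathcal V^N,\mathcal W^N$ such that:
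\begin{itemize}
\item $\mathcal V^i$ has one singleton and $h_1-1$ clusters of size $(1\pm\eta)m_1$;
\item the $\mathcal W^i$ are vertex-disjoint, and each has $h_2$ clusters of size $m_2$;
\item each non-singleton cluster of $\mathcal V^i$ and of $\mathcal V^{i+1}$ contains exactly one cluster of $\mathcal W^i$;
\item the remaining clusters of the $\mathcal W^i$ and the clusters of the $\mathcal V^i$ partition the vertex set.
\end{itemize}
\end{proposition}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Proposition~\ref{prp:embed}]
Let $\eps,1/k\gg1/h_0\gg1/h_1$, continue the hierarchy as in Proposition~\ref{prp:cover}, and put $\gamma=\delta/10$. An $h_0$-set $T$ \emph{supports} an $\ell$-set $f$ if $G[T]$ is dense and $f\in\partial C(G[T])$. \emph{Mark} $f$ if at least a $\gamma$ proportion of its $h_0$-supersets support it. Almost all $G[T]$ are dense, and then $\partial C(G[T])$ has density at least $\delta/2$. So at least a $\gamma$ proportion of all $\ell$-sets are marked. We regard the marked sets as additional edges of size $\ell$.

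Let $\mathsf P$ consist of the marked $k$-graphs $R$ with the following property. Each graph $R'$ of the form $R$ or $R-x$ is dense, has a marked set, and has all its marked sets in $\partial C(R')$.

We verify the robustness assumptions. Let $R$ be induced by a random $h$-superset of a fixed $\rho$-set, where $h$ is large in terms of $\rho$ and $h_0$. By Azuma's inequality and a union bound, with probability $1-e^{-\Omega(h)}$ each $R'$ has three properties. Its relative minimum $d$-degree is at least $\delta+2\eps$. It has a marked set. Each of its marked sets $f$ is supported by at least a $\gamma/2$ proportion of the $h_0$-supersets of $f$ in $R'$.

Given such $R'$ and $f$, order $V(R')$ at random, starting with $f$. For $i\ge h_0$, the first $i$ vertices induce a dense graph with probability at least $1-e^{-ci}$, where $c=c(k,\eps)>0$. Since $\sum_{i\ge h_0}e^{-ci}<\gamma/2$, in some ordering all these graphs are dense and the first $h_0$ vertices support $f$. Proposition~\ref{prp:con} then gives $f\in\partial C(R')$. So $R\in\mathsf P$.

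Apply Proposition~\ref{prp:cover}. In the reduced graph of $\mathcal V^i$, choose a marked set avoiding the singleton. Lift it to $\ell$-tuples $f_i^-$ in $\mathcal W^{i-1}$ and $f_i^+$ in $\mathcal W^i$. These tuples are marked, so they project to marked sets in the reduced graphs of $\mathcal W^{i-1}$ and $\mathcal W^i$ too. Delete from $\mathcal V^i$ the vertices of $\mathcal W^{i-1}$ and $\mathcal W^i$, except those of $f_i^\pm$. Consecutive blow-ups now share exactly one of the chosen tuples.

Going round the cycle, we make the order of each blow-up congruent to $\ell$ modulo $s$. For $\mathcal V^i$, move fewer than $s$ vertices from $\mathcal W^i$ back to $\mathcal V^i$. For $\mathcal W^i$, move fewer than $s$ vertices back to $\mathcal V^{i+1}$. The last blow-up needs no correction, as $s\mid n$. By Lemma~\ref{lem:alloc}, each blow-up has a walk between its two tuples that uses every vertex exactly once. These walks concatenate to a Hamilton $\ell$-cycle.
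\end{proof}

\section{Conclusion}\label{sec:end}

We have not determined every threshold with $s\nmid k$. What remains is part of the range $d<\ell$, and for large $k$ it has $d=o(k)$ or $s=o(k)$. By Proposition~\ref{prp:false}, space and connectivity interact there. It is natural to ask whether one of the graphs in Lemma~\ref{lem:lower} is always asymptotically extremal. Proposition~\ref{prp:con} holds for all parameters, so only space and passage are missing. The former seems to require a common generalisation of Theorems~\ref{thm:iso} and~\ref{thm:VT}.

The proof of Theorem~\ref{thm:iso} also works for $s=1$. It may therefore help with tight cycles for even $t$, a case left open in~\cite{LWZZ}.

\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
We may assume that $j<u$. The ratio
\[
\rho(h)=\frac{\Pr[Y=h-1]}{\Pr[Y=h]}=\frac{h(1-p)}{(u+1-h)p}
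\]
is convex and strictly increasing on $[0,u]$. By assumption, $\prod_{i<h\le j}\rho(h)\ge1$. The AM--GM inequality and convexity give $\rho(i)+\rho(j+1)\ge2$. Put $L_i=\Pr[Y\le i]/\Pr[Y=i]$ and $M_j=\Pr[Y>j]/\Pr[Y=j]$. It suffices to show that $\rho(i)+\rho(j+1)\ge2$ implies $L_i>M_j$. We use induction on $i$.

Write $\rho(j+1)=1+x$, where $x>0$. Comparison with a geometric series gives $M_j<1/x$. If $x\ge1$, we are done since $L_i\ge1$. Otherwise $\rho(i)\ge1-x>0$, so $i\ge1$. Then $L_{i-1}>M_{j+1}$, by convexity and induction, or trivially if $j+1=u$. As $M_{j+1}=(1+x)M_j-1$, we get
\[
L_i=1+\rho(i)L_{i-1}\ge1+(1-x)M_{j+1}=M_j+x(1-xM_j)>M_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
The function $\Psi$ is continuously differentiable and strictly decreasing in each variable. Suppose the lemma fails. Replace the segment by the one through its positive point and $(0,1/m)$. This can only raise $\beta$ at the negative point, so we may assume that $Q=m$, with a new $P>0$. Write
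\[
\alpha=\zeta/P,\qquad\beta=(1-\zeta)/m,\qquad\psi(\zeta)=\Psi(\alpha,\beta).
\]
Then $\psi(\zeta_1)<0<\psi(\zeta_2)$ for some $0<\zeta_1<\zeta_2<1$. Put $\xi=n-P$ and $c=P+(m+1)(1-\xi)$. After perturbing $P$, we may assume that $\psi\ne0$ where $\alpha=\beta$.

Let $\varphi(\eta)=(1-\alpha\eta)_+^{n-1}(1-\beta\eta)_+^{m-1}$ and $I=\int_{-1}^\infty\varphi$. Define the positive numbers
\[
X=-\alpha(1+\alpha)\,\partial_\alpha\Psi/I,\qquad Y=-\beta(1+\beta)\,\partial_\beta\Psi/I.
\]
Consider a zero of $\psi$ in $(0,1)$, so that $\int\eta\varphi=0$. Expand the identities $\int(\eta(1+\eta)\varphi)'=0$ and $\int((1+\eta)\varphi)'=0$ using
\[
\frac{\eta(1+\eta)}{1-\alpha\eta}=\eta+\frac{(1+\alpha)\eta^2}{1-\alpha\eta},\qquad
\frac{1+\eta}{1-\alpha\eta}=1+\eta+\alpha\,\frac{\eta(1+\eta)}{1-\alpha\eta}
\]
and their analogues for $\beta$. This gives $X+Y=1$ and $\alpha Y+\beta X=n\alpha+m\beta-1=\xi\alpha$. In particular, $\xi>0$. Solving, we find $(\alpha-\beta)X=(1-\xi)\alpha$ and $(\alpha-\beta)Y=\xi\alpha-\beta$. Moreover,
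\[
\frac{\psi'}I=\frac Y{(1-\zeta)(1+\beta)}-\frac X{\zeta(1+\alpha)}.
\]
So at every zero in $(0,1)$, the number $(\beta-\alpha)\psi'$ has the sign of
\[
N(\zeta)=(1-\xi)(1-\zeta)(1+\beta)-P(1+\alpha)(\xi\alpha-\beta)=c\beta-\xi\zeta(1+\alpha-\beta).
\]
The function $N/\beta$ equals $c$ at $\zeta=0$ and is strictly decreasing.

Choose a zero $\zeta_0\in(\zeta_1,\zeta_2)$ with $\psi'(\zeta_0)\ge0$. Suppose first that $\alpha>\beta$ there. Then $N(\zeta_0)\le0$. Since $\psi(1)<\Psi(1/n,0)=0$, there is a zero in $(\zeta_2,1)$ with $\psi'\le0$. At this zero $N\ge0$, a contradiction.

So $\alpha<\beta$ at $\zeta_0$, and $N(\zeta_0)\ge0$. Hence $c>0$, and $N>0$ on $(0,\zeta_0)$. At $\zeta=0$, the function $\varphi/I$ is the density of $(m+1)\Be(1,m)-1$, which has mean $0$ and variance $m/(m+2)$. Also $Y=1$ there. Thus $\psi(0)=0$ and
\[
\frac{\psi'(0)}I=\frac m{m+1}-\frac{(n-1)m}{(m+2)P}=\frac{mc}{(m+1)(m+2)P}>0.
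\]
So there is a zero in $(0,\zeta_1)$ with $\psi'\le0$. At this zero $N\le0$, a contradiction.
\end{proof}

\end{document}
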